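# A short proof of the Gorodski–Lytchak theorem on reductions of irreducible representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodski and Lytchak proved that if an irreducible representation of a compact connected Lie group has a minimal reduction to a group of dimension $1\le k\le 6$, then that group is a finite extension of a torus acting on $\mathbb R^{2k+2}$. Their proof depends on classifying the irreducible representations of cohomogeneity at most five. We give a proof in which the only classification of actions quoted is the list of groups transitive on spheres. It also yields their theorem on reducible identity components, including uniqueness.

## 1. Introduction

All groups are compact Lie groups, and all representations $(G,V)$ are orthogonal and faithful. Two representations are *quotient-equivalent* if their orbit spaces are isometric. A *reduction* of $(H,W)$ is a quotient-equivalent $(G,V)$ with $\dim G<\dim H$. It is *minimal* if $\dim G$ is as small as possible.

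A *generalized section* is a subspace that contains regular points and, at each of them, contains the normal space to the orbit. The *copolarity* is the least dimension of a generalized section minus the cohomogeneity. It is zero exactly for *polar* representations. It is *trivial* if no proper subspace is a generalized section.

Call $(G,V)$ *standard toric* if $G^0$ is the maximal torus of $SU(k+1)$ acting on $V=\mathbb C^{k+1}$, with $k\ge1$.

We prove the following results of Gorodski and Lytchak. They are Theorem 1.4 with Corollary 1.5, and Theorem 1.6, in the arXiv version of [GL].

**Theorem A.** *Let $H$ be connected and irreducible on $W$.*

1. *If $(G,V)$ is a minimal reduction of $(H,W)$ and $k=\dim G\le6$, then $G^0$ is a torus. If $k\geq1$, then $(G,V)$ is standard toric, so $\dim V=2k+2$.*
2. *If $(H,W)$ is non-polar, has a reduction, and has copolarity $k\le 6$, then its cohomogeneity is $k+2$.*

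**Theorem B.** *Let $(H,W)$ and $(H',W')$ be quotient-equivalent, with $H^0$ irreducible and $(H')^0$ reducible. Up to orthogonal conjugacy, exactly one representation in their class has trivial copolarity. If the class is non-polar, this representation is standard toric.*

### Previous work

The copolarity one case of Theorem A(2) is due to Gorodski, Olmos and Tojeiro [GOT]. To my knowledge, [GL] contains the only proof of the full theorems. Later papers build on it to classify representations with toric reductions [GL2], to treat reducible representations [PP], and to treat $k=7,8,9$ [GG].

The case analysis in [GL] leaves four candidates for $(G^0,V)$:
$$(SO(3),\mathbb R^7),\quad (U(2),\mathbb C^4),\quad (U(2),\mathbb C^2\oplus\mathbb C^2),\quad (U(1)\cdot Sp(2),\mathbb H^2\oplus\mathbb H^2).$$
To exclude them, the second part of [GL] classifies all irreducible representations of connected groups of cohomogeneity four or five. The proof also uses the classifications of polar representations and of representations of cohomogeneity two and three.

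### What is new

We use none of these classifications, and we do not reprove them. There are three new arguments.

- One divisibility property of invariant polynomials handles reducible identity components (Section 3). It replaces the separate treatments in [GL] of one isotypic component, of tori, and of the non-abelian cases.
- An inequality for the multiplicities of boundary faces excludes the last two candidates (Section 4).
- The Borsuk–Ulam theorem, applied in a single slice, excludes the first two (Section 5).

The strategy of studying the boundary and reflections comes from [GL], as do versions of Lemmas 1, 2, 4 and 9 and of the consequence drawn from Lemma 3. All are proved here. Lemma 3 is an equivariant form of the usual focal point count; compare [LT] and the isotropy lemma of [Wi]. For the use of quadratic invariants, compare [MR].

## 2. Preliminaries

Write $S(V)$ for the unit sphere, $X=S(V)/G$, and $\ominus$ for orthogonal complement. Let $N_p$ be the normal space to $Gp$ in $S(V)$, and let $N_p^\dagger=N_p\ominus N_p^{G_p}$ be the normal space to the stratum of $p$. The tangent cone of $X$ is $N_p/G_p$. Hence the metric determines the regular part, the *faces* (strata of codimension one) and the *edges* (strata of codimension two).

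Over a face, $G_p$ is transitive on $S(N_p^\dagger)=S^m$. The *multiplicity* $m$ depends on the representation, not only on $X$. Over an edge, the *link* $S(N_p^\dagger)/G_p$ is a circle or an interval.

Suppose that the principal isotropy is trivial. Over a face, $G_p$ is then diffeomorphic to $S^m$, so it is $\mathbb Z_2$, $U(1)$ or $SU(2)$. In the first case we call its generator a *reflection*. Let $G^+$ be the normal subgroup generated by $G^0$ and the reflections.

### Results quoted

Besides elementary representation theory and the Borsuk–Ulam theorem, we use the following.

**(F1)** A connected group has no face of multiplicity $0$ [Br, IV.3.12].

**(F2)** A representation is polar if and only if the regular part of $V/G$ is flat. This holds in cohomogeneity at most two. A point of $X$ is an orbifold point if and only if its slice representation is polar. Almost all horizontal geodesics meet only regular points and faces. Over the orbifold part, horizontal geodesics project to orbifold geodesics. See [LT, Theorem 1.1 and §§3–4].

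**(F3)** Let $V$ be a minimal generalized section of $(H,W)$, and let $G\subset O(V)$ be induced by the stabilizer of $V$. Then $V/G\to W/H$ is an isometry, and $(G,V)$ has trivial copolarity. The $H$-isotropy group of any regular point of $V$ fixes $V$ pointwise. In any representation, the fixed space of a principal isotropy group is a generalized section. See [GOT] and [Ma, §§2, 3, 5].

**(F4)** A connected subgroup of $SO(n)$, $n\ge3$, that is transitive on $S^{n-1}$ has a simple normal transitive subgroup $L$ in the list
$$SO(n)\ (n\ne4),\quad SU(n/2),\quad Sp(n/4),\quad G_2\ (n=7),\quad Spin(7)\ (n=8),\quad Spin(9)\ (n=16).$$
The remaining factor is trivial, a circle, or, if $L=Sp(n/4)$, possibly $Sp(1)$ [MS, Bo].

**(F5)** Connected orbifold coverings correspond to subgroups of the deck group of the universal covering. A compact connected Riemannian orbifold of constant curvature $4$ and dimension $d\ge2$ is a finite quotient of the sphere $S^d(\frac12)$ [BH, III.$\mathcal G$].

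### Purity

Call $G$ *pure* if the group $\hat G$ of all orthogonal maps preserving each $G$-orbit has trivial principal isotropy. Then $G=\hat G$, and all closed subgroups of $G$ are pure. By (F3), trivial copolarity implies purity.

Suppose $(G,V)$ minimizes $\dim G$ in a class of cohomogeneity $c$. By (F3), every generalized section of every member of the class has dimension at least $\dim G+c\ge\dim V$. Hence any member on a space of dimension at most $\dim V$ has trivial copolarity and a group of dimension $\dim G$. In particular,
$$\text{a minimal reduction }(G,V)\text{ of }(H,W)\text{ is pure, and }\dim V<\dim W.\tag{1}$$

### Four lemmas

**Lemma 1.** *Let $\dim V\ge2$.*

*(a) $G$ is reducible if and only if $\operatorname{diam}X\ge\pi/2$.*

*(b) If $a,b\in X$ satisfy $d(a,x)+d(x,b)=\pi/2$ for all $x\in X$, then $V$ is an orthogonal sum $A\oplus B$, where $S(A)$ and $S(B)$ are the orbits $a$ and $b$.*

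*Proof.* If $G$ fixes no nonzero vector and $\langle gu,v\rangle\le0$ for all $g$, then averaging gives $Gu\perp v$. This proves the nontrivial implication in (a).

In (b) the diameter is $\pi/2$, so no nonzero vector is fixed, and the two orbits span orthogonal subspaces. Every unit vector lies on a quarter circle joining the two orbits, which gives the claim. ∎

If $H$ is irreducible and $\dim W\geq 2$, the origin of $W/H$ is not interior to any shortest path. Every nonzero orbit of any representation is. So an isometry $W/H\to V/G$ preserves origins and identifies the spaces $X$.

Part (b) describes the slice over an edge where faces $F,F'$ meet at a right angle. There $N_p^\dagger=E\oplus E'$, and the isotropy group is transitive on $S(E)\times S(E')$. Vectors in $E$ point into $F'$, and vectors in $E'$ point into $F$. The multiplicities of $F,F'$ are $\dim E-1$ and $\dim E'-1$.

**Lemma 2.** *Let $H$ and $G$ act isometrically on round spheres $M$ and $M'$ of any radii, with $M/H=M'/G=X$ and $\dim X\ge2$. Let $G$ have trivial principal isotropy. Then there is a surjective $1$-Lipschitz map $M/H^0\to M'/G^+$. If $H$ is connected, then $G=G^+$.*

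*Proof.* Let $X_1$ be the union of the regular part and the faces. Its preimages $M_1,M_1'$ have complements of codimension at least two. The group $G/G^+$ acts freely on $Y=M_1'/G^+$, so $Y\to X_1$ is a connected normal covering and a local isometry.

Since $M$ is simply connected, $\pi_1(M_1)$ is normally generated by small circles around the strata of $M\setminus M_1$ that have codimension two in $M$. Such a stratum lies over an edge.

If the link is an interval, the small circle becomes null-homotopic in $X_1$. If the link is a circle, then for both actions $S(N_p^\dagger)$ fibres over it, and so is a circle covering it with the same degree. The image of our small circle is then also the image of a loop in $M_1'$.

In both cases the image lifts to a closed loop in $Y$. So $M_1\to X_1$ lifts to $\varphi:M_1\to Y$. This map is open and proper, hence onto. It is locally $1$-Lipschitz and constant on $H^0$-orbits, so it extends to the required map. If $H$ is connected, $\varphi$ induces a section of $Y\to X_1$, and therefore $G=G^+$. ∎

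**Lemma 3.** *In a representation $(H,W)$, let $y\in N_p$ be a unit vector fixed by $H_p$. Put $\gamma(t)=p\cos t+y\sin t$ and $C_t=(N_p\ominus y)\cap\mathfrak h\gamma(t)$. Then, as $H_p$-modules,*
$$\mathfrak hp\ \cong\bigoplus_{0<t<\pi}\big(\mathfrak h_{\gamma(t)}/\mathfrak h_p\oplus C_t\big).$$

*Proof.* For $Z\in\mathfrak h$ write $Zy=-\sigma(Zp)+\alpha(Zp)$, with $\sigma(Zp)\in\mathfrak hp$ and $\alpha(Zp)\in N_p\ominus y$. Both maps are well defined and equivariant, and the shape operator $\sigma$ is symmetric. We have
$$Z\gamma(t)=\sin t\,\big((\cot t-\sigma)(Zp)+\alpha(Zp)\big).$$
Thus $\alpha$ maps the eigenspace $\ker(\cot t-\sigma)$ onto $C_t$, with kernel $\mathfrak h_{\gamma(t)}p$. ∎

The spaces $C_t$ have a metric meaning. For a unit vector $b\in N_p\ominus y$, let $\gamma_\varepsilon$ start at $p$ with velocity $y\cos\varepsilon+b\sin\varepsilon$. Since $\gamma_\varepsilon(t)=\gamma(t)+\varepsilon b\sin t+O(\varepsilon^2)$,
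$$b\in C_t\iff d\big(H\gamma_\varepsilon(t),H\gamma(t)\big)=o(\varepsilon).\tag{2}$$

If $X$ has positive dimension and no faces, (F2) gives a geodesic of length $\pi$ in its regular part. By Lemma 3 and (2), its number of conjugate points, counted with multiplicity, is the dimension of a principal orbit. Consequently,
$$\text{if }X=S(V)/G=S(W)/H\text{ is not a point and }\dim V\ne\dim W,\text{ then }X\text{ has a face.}\tag{3}$$

**Lemma 4.** *If $H$ is connected with trivial principal isotropy, no link is an interval of length less than $\pi/2$.*

*Proof.* Otherwise consider $K=H_p$ acting on $N=N_p^\dagger$ over that edge. It is irreducible by Lemma 1, and $\dim N=\dim K+2$. The regular part of $S(N)$ is the product of $K$ and an interval. It is connected by (F1), so $K$ is connected.

Isotropy groups of nonzero vectors have rank at most one, so $K$ has rank at most two. The groups $U(1),SU(3),Sp(2),G_2$ have no irreducible real representations of dimensions $3,10,12,16$, respectively. This leaves $(SO(3),\mathbb R^5)$, $(SO(2)\times SO(3),\mathbb R^6)$ and $(SO(4),\mathbb R^8)$. Their principal isotropy groups are $\mathbb Z_2^2$, $\mathbb Z_2$ and $\mathbb Z_2^2$, a contradiction. ∎

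## 3. Reducible identity components

We first describe a model, a special case of the Clifford construction in [Ra]. Let $L=Sp(r)$, $r\in\{1,2\}$, act diagonally on $V=\mathbb H^r\oplus\mathbb H^r$. The traceless symmetric maps commuting with $L$ form a space $\mathbb R^5$, with a basis of anticommuting involutions $P_1,\dots,P_5$. The normalizer $L\cdot Sp(2)$ of $L$ acts on $\mathbb R^5$ as $SO(5)$, with kernel $L$.

The functions $x_i=\frac12\langle P_iv,v\rangle$ separate the $L$-orbits in $S(V)$ and satisfy $\langle\nabla x_i,\nabla x_j\rangle=\delta_{ij}-4x_ix_j$. They identify $S(V)/L$ with $S^4(\frac12)$ if $r=1$, and with a hemisphere of $S^5(\frac12)$ if $r=2$.

Call $(G,V)$ *exceptional* if $G$ normalizes $L$ and $G^0$ is the preimage of the rotation group of $\operatorname{span}(P_4,P_5)$. Then $G$ acts on $\mathbb R^5$ through $S(O(3)\times O(2))$. If $\Gamma$ is its image in $O(3)$, then
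$$X=S^{r+2}(\tfrac12)/(\Gamma\times\mathbb Z_2^r),\tag{4}$$
where $\mathbb Z_2^r$ changes the signs of the last $r$ coordinates.

**Proposition 5.** *Let $(G,V)$ be pure and non-polar, with $G^+$ irreducible and $K=G^0$ reducible. Then $(G,V)$ is standard toric or exceptional.*

*Proof.* **Step 1: divisibility.** Since $K\neq1$ and $G$ is irreducible, $K$ fixes no nonzero vector. Let $w$ be a reflection. Suppose that $P\ne0$ is symmetric, commutes with $K$, and satisfies $wPw=-P$. The eigenspaces of $P$ have dimension at least two, and its nonzero eigenvalues come in opposite pairs. So $q(v)=\langle Pv,v\rangle$ has rank at least four and is irreducible.

Let $f$ be any $K$-invariant polynomial. Both $q$ and $f-f\circ w$ vanish on $K\cdot V^w$. This set contains a piece of hypersurface, by the definition of a reflection. Therefore
$$q\ \text{ divides }\ f-f\circ w.\tag{5}$$

In particular $P$ is unique up to scale. Since $P^3$ has the same properties, we may assume that $P$ has eigenvalues in $\{1,-1,0\}$. Write $V=V_+\oplus V_-\oplus V_0$ accordingly. Then $w$ exchanges $V_\pm$, and $f(v)=f(wv)$ whenever $|v_+|=|v_-|$. It follows that
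$$\text{if }f\text{ is independent of }v_-,\text{ then }f\text{ depends on }v_+\text{ only through }|v_+|.\tag{6}$$

**Step 2: a product of spheres.** We claim that $V=V_1\oplus\dots\oplus V_l$, with $l\ge2$ orthogonal $K$-invariant summands, such that each transposition of the summands is induced by a reflection $w_{ij}$.

If there are several isotypic components, take these. When a reflection exchanges two of them, the difference of their projections is a map $P$ as above. By uniqueness of $P$, the reflection preserves the other components. These transpositions generate a transitive group, hence the full symmetric group, and the claim follows by conjugation.

If $V$ is isotypic, some reflection $w$ fails to commute with some $K$-invariant orthogonal projection $Q$. Take $P=Q-wQw$. A nonzero $K$-map $\phi:V_+\to V_0$ would give an invariant $\langle\phi v_+,v_0\rangle$ violating (6). So $V_0=0$, and the claim holds with $l=2$.

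Put $S_i=S(V_i)$ and $n=\dim V_i\ge2$. Invariants separate orbits, so by (6), $K$ is transitive on the product of any $l-1$ of the spheres $S_i$. It is not transitive on the product of all $l$, since it is non-polar. As the principal isotropy is trivial,
$$(l-1)(n-1)\le\dim K<l(n-1).\tag{7}$$

If $n=2$, then $\mathfrak k$ is a hyperplane $\sum a_i\theta_i=0$ in the Lie algebra of $SO(2)^l$. Invariance under the $w_{ij}$ makes all $|a_i|$ equal. After a choice of orientations, $(G,V)$ is standard toric. From now on assume $n\ge3$.

**Step 3: two summands.** The images of $K$ in the groups $SO(V_i)$ are conjugate. If they equal $SO(4)$, then $\mathfrak k$ is a sum of copies of $\mathfrak{su}(2)$, and a diagonal $\mathfrak{su}(2)$ fixes a point of each $S_i$. Transitivity then gives $\dim K-3\ge3(l-1)$, contradicting (7).

By (F4), $K$ therefore has a simple normal subgroup $L$ transitive on $S_1$, and no other simple factor of the same type acts nontrivially on $V_1$. If $L$ acted only on $V_1$, its conjugates would make $K$ transitive on $\prod S_i$. So assume that it acts nontrivially on $V_2$. Each $w_{2j}Lw_{2j}$ then acts nontrivially on $V_1$, and so equals $L$. Hence $L$ is transitive on every $S_i$, is the only factor of its type, and is normal in $G$.

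Two of the $L$-modules $V_i$ are equivalent. Indeed, by (F4) they are all equivalent unless $\mathfrak l=\mathfrak{so}(8)$. In that case there are three possible modules, while (7) gives $l\geq 5$. Say $V_1\cong V_2$.

Suppose $l\ge3$. Then $K$ is transitive on $S_1\times S_2$. It preserves the set of pairs $(v,\phi v)$ with $\phi\in\operatorname{Hom}_L(V_1,V_2)$, so $n\le\dim\operatorname{Hom}_L(V_1,V_2)\in\{1,2,4\}$. This forces $n=4$ and $L=Sp(1)$. But then $K$ acts on $S^3\times S^3$ through a group of dimension at most five, a contradiction. Thus $l=2$.

Now (7) excludes $G_2$, $Spin(7)$ and $Spin(9)$. For $r\ge3$, the groups $SO(r),SU(r),Sp(r)$ have the same orbits on pairs of vectors as $O(r),U(r),Sp(r)$, whose principal isotropy is nontrivial. Purity excludes them. So $L=Sp(r)$ with $r\le2$, and we are in the model above.

**Step 4: the remaining factor.** Take $P_1$ to be $1$ on $V_1$ and $-1$ on $V_2$. Then $C=K/L$ is a subgroup of $SO(4)$, acting on $P_1^\perp$.

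If $\dim C\ge2$, then $C$ has the orbits of $SO(4)$, $SO(3)$ or $SO(2)^2$. In each case, every point is fixed by a nontrivial element of $SO(4)$ preserving these orbits. Lifting such elements and multiplying by elements of $L$ contradicts purity.

The reflection $w_{12}$ sends $P_1$ to $-P_1$, so it has determinant $-1$ on $P_1^\perp$. By (5) it preserves each $C$-orbit there. Hence $C\ne1$, and $C$ is a circle. Conjugation by $w_{12}$ sends its generator $Z$ to $\pm Z$ and reverses the Pfaffian. So the Pfaffian vanishes, $Z$ has rank two, and $(G,V)$ is exceptional. ∎

## 4. Quotients of curvature four

In this section, up to Corollary 8, $H$ is connected and irreducible, and $X=S(W)/H$ is an orbifold of constant curvature $4$ and dimension $d\ge2$.

By (F5) and Lemma 2, $X=S^d(\frac12)/R$ for a finite reflection group $R$. By Lemma 1, $R$ fixes no nonzero vector. So $X$ is a simplex. Denote its faces by $F_0,\dots,F_d$ and their multiplicities by $m_0,\dots,m_d\ge1$.

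**Lemma 6.** *Suppose $F_0$ is perpendicular to all other faces. Let $p$ lie over $F_0$, and put $E=N_p^\dagger$ and $\mu=\max_{i\ge1}m_i$. Suppose $z\in H_p$ has eigenvalue $-1$ on $E$ and acts trivially on every real $H_p$-module of dimension at most $\mu$. Then*
$$\operatorname{rank}(1-z)|_E\ \ge\ d-1+m_1+\dots+m_d.$$

*Proof.* Let $T=\mathfrak hp\oplus N_p^{H_p}$ be the tangent space to the stratum of $p$. We bound $\operatorname{rank}(1-z)|_T$ from both sides.

*Upper bound.* Apply Lemma 3 with a generic $y\in N_p^{H_p}$. Then $\gamma$ runs over $F_0$ and its edges. Each nonzero module $\mathfrak h_{\gamma(t)}/\mathfrak h_p$ has dimension $m_i$ for some $i\ge1$, so $z$ acts trivially on it.

Great circles of $S^d(\frac12)$ leaving a point at angle $\varepsilon$ are at distance $\frac12\varepsilon|\sin2t|+o(\varepsilon)$ at time $t$. By (F2) and (2), $C_t=0$ for $t\ne\pi/2$. Finally, $C_{\pi/2}$ is a submodule of $N_p=N_p^{H_p}\oplus E$. Hence
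$$\operatorname{rank}(1-z)|_T\le\operatorname{rank}(1-z)|_E.$$

*Lower bound.* Choose a unit vector $\xi\in E$ with $z\xi=-\xi$. The point $q=(p+\xi)/\sqrt2$ lies over the vertex opposite $F_0$, and $\nu=(p-\xi)/\sqrt2$ lies in $N_q$. Every geodesic of length $\pi/4$ from that vertex ends on $\overline{F_0}$. So, for a unit vector $u\in N_q\ominus\nu$, the curve
$$c(s)=(q+\nu\cos s+u\sin s)/\sqrt2$$
stays in the stratum of $c(0)=p$ for small $s$.

We have $c'(0)=u/\sqrt2$ and $\langle c''(0),\xi\rangle=\frac12$. Thus $u\in T$, and the second fundamental form of the stratum satisfies $\langle \mathrm{II}(u,u),\xi\rangle=1$. Since $z$ preserves $\mathrm{II}$ and reverses $\xi$, it cannot fix $u$. Therefore $\operatorname{rank}(1-z)|_T\ge\dim N_q-1$.

The space $S(N_q)/H_q$ is a chamber of a reflection group on $S^{d-1}(1)$, with multiplicities $m_1,\dots,m_d$. A generic half great circle crosses every mirror. Lemma 3 applied to this slice gives $\dim N_q\ge d+m_1+\dots+m_d$. ∎

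The next statement is known from the classification in [GL3]. We prove it directly.

**Proposition 7.** *The dimension $d$ equals $2$.*

*Proof.* Suppose $d\ge3$. We first arrange the following.

> $(*)$ A face $F_0$ of maximal multiplicity is perpendicular to all other faces. For $p$ over $F_0$, the stabilizer in $H_p$ of a unit vector of $E=N_p^\dagger$ fixes a plane in $E$ pointwise.

Let $(G,V)$ come from a minimal generalized section, as in (F3). If $G^0$ is irreducible, replace $(H,W)$ by $(G^0,V)$. By (F2), the quotient is again an orbifold of curvature $4$. The principal isotropy is now trivial, so $(*)$ follows from Lemma 4 and (F1).

If $G^0$ is reducible, Lemmas 1 and 2 allow us to apply Proposition 5. In the standard toric case, the real unit vectors form a horizontal great sphere of dimension $k=d-1\ge2$. This gives planes of curvature $1$ in $S(V)/G^0$, which is impossible. So $(G,V)$ is exceptional.

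In (4), call the faces coming from $\mathbb Z_2^r$ *outer* and those coming from $\Gamma$ *inner*. Outer faces are perpendicular to all others and have positive $G$-multiplicity. Inner faces have $G$-multiplicity zero. Let $F$ be the outer face $x_4=x_5=0$. We claim that every inner face $F'$ has smaller $H$-multiplicity than $F$.

Take $v\in S(V)$ over the edge between $F$ and $F'$. Split the $H$-slice as $E_F\oplus E_{F'}$, as after Lemma 1. The corresponding summands of the $G$-slice are
$$\operatorname{span}(P_4v,P_5v)\subset E_F\quad\text{and}\quad\mathbb R\eta\subset E_{F'},$$
with $|\eta|=1$. Put $\xi=P_4v$ and $\xi'=P_5v$. The stabilizer of $\xi$ in $G_v$ is generated by a reflection $w$ with $w\eta=-\eta$. It acts on $\mathbb R^3$ as the reflection of $\Gamma$ belonging to $F'$. So it has determinant $-1$ on $\operatorname{span}(P_4,P_5)$, and hence $w\xi'=-\xi'$.

The group $(H_v)_\xi$ is transitive on $S(E_{F'})$, and its stabilizer of $\eta$ fixes $V$ pointwise by (F3). Thus
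$$S(E_{F'})\to S(E_F\ominus\xi),\qquad h\eta\mapsto h\xi'$$
is well defined and continuous. It is odd, because $w$ lifts to $(H_v)_\xi$. The Borsuk–Ulam theorem gives $\dim E_{F'}<\dim E_F$, proving the claim.

So a face $F_0$ of maximal multiplicity is outer. For $p\in S(V)$ over it, $\dim(E\cap V)\ge2$, and (F3) gives the rest of $(*)$.

Now $\mu<\dim E$ by maximality, and any $z$ as in Lemma 6 must satisfy
$$\operatorname{rank}(1-z)|_E\ge\mu+4\geq5.\tag{8}$$
If $\dim E=2$, then $\mu=1$, and an element of $H_p^0$ acting as $-1$ on $E$ violates (8). Otherwise, by $(*)$ and (F4), $H_p$ contains $L=SU(r)$ or $Sp(r)$ acting on $E$ in the standard way.

If $L$ has no nontrivial real representation of dimension at most $\mu$, take $z=\operatorname{diag}(-1,-1,1,\dots)$ in $SU(r)$ or $z=\operatorname{diag}(-1,1,\dots)$ in $Sp(r)$. The rank is $4$, violating (8).

Otherwise $L$ has a nontrivial representation smaller than $E$. Then $L$ is $SU(2)$, $Sp(2)$ or $SU(4)$, and all such representations factor through $SO(3)$, $SO(5)$ or $SO(6)$. So $\mu\ge3,5,6$, respectively, and we may take $z=-1\in L$. The rank is $4,8,8$, again violating (8). ∎

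**Corollary 8.** *Let $(G,V)$ be pure, non-polar, and quotient-equivalent to some $(H,W)$ with $H^0$ irreducible. If $G^0$ is reducible, then $(G,V)$ is standard toric.*

*Proof.* By Lemmas 1 and 2, $G^+$ is irreducible, so Proposition 5 applies. In the exceptional case, (4) and (F2) make $S(W)/H^0$ an orbifold of curvature $4$ and dimension $3$ or $4$. This contradicts Proposition 7. ∎

## 5. Irreducible identity components and the proof of Theorem A

Let $D\subset O(4)$ be generated by complex conjugation on $\mathbb C^2$ and the maps $\operatorname{diag}(t^2,t^3)$ with $|t|=1$.

**Lemma 9.** *Let $(G,V)$ be non-polar with trivial principal isotropy, $\dim G\le6$ and $G^0$ irreducible. If $X$ has a face, then $G$ is disconnected and some space of directions of $X$ is $S^3/D$.*

*Proof.* By Schur's lemma, $\mathfrak g$ is $\mathfrak{su}(2)$, $\mathfrak u(2)$ or $\mathfrak{su}(2)^2$. Its complex irreducible modules are $\mathbb C^a$ or $\mathbb C^a\otimes\mathbb C^b$. For $\mathfrak{su}(2)$ they have a real form exactly when $a$ is odd, and for $\mathfrak{su}(2)^2$ exactly when $a+b$ is even. Since $\dim V\ge\dim G+3$ and $\mathbb R^3\otimes\mathbb R^3$ is polar, in the three cases we have
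$$\dim V\ge7,\qquad\dim V\ge8,\qquad\dim V\ge12.\tag{9}$$

Let $p$ lie over a face. As a $G_p$-module, $V$ is the sum of $\mathfrak g/\mathfrak g_p$, $N_p^\dagger$ and a trivial module. By irreducibility, no nontrivial central element of $G^0$ fixes $p$. This excludes $G_p=SU(2)$, whose involution would be central in $G^0$.

Suppose $G_p$ is a circle, projecting nontrivially to $s\in\{1,2\}$ simple factors. Its fixed space has codimension $2+2s$. If one of these factors acts by copies of $\mathbb C^a$, the fixed space has dimension at most $(\dim V)/a$, because the weights of $\mathbb C^a$ are distinct. So
$$(1-1/a)\dim V\le2+2s.$$
If $\mathfrak g$ has one simple factor, then $a\ge4$ and $\dim V\le5$. If it has two and $s=1$, then $\dim V\le8$. If $s=2$, we may choose $a\ge3$, and $\dim V\le9$. Each bound contradicts (9).

Hence $G_p=\{1,w\}$. The $(-1)$-eigenspaces of $w$ satisfy $\dim V^-=1+\dim\mathfrak g^-$, that is,
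$$\dim V=2+2\dim\mathfrak g^-+\operatorname{tr}w.$$
By irreducibility, $\mathfrak g^-\ne0$. If $w$ acts on $\mathfrak g$ by an inner automorphism, it is the product of an element of $G^0$ and a map commuting with $G^0$. A rotation by $\pi$ has trace $0$ on $\mathbb C^a$ for even $a$, and trace $\pm1$ for odd $a$. This gives the trace bounds below.

- Let $\mathfrak g=\mathfrak{su}(2)^2$. If $w$ exchanges the factors, then $a=b$ and $|\operatorname{tr}w|\le a$, so $a^2\le8+a$ and $\dim V\le9$. If it rotates both factors, then $\dim V\le11$. If it centralizes the first, then $V^-$ is a three-dimensional module for that factor, so $a=3$, $|\operatorname{tr}w|\le3$ and $\dim V\le9$. All three contradict (9).
- Let $\mathfrak g=\mathfrak{su}(2)$. Then $\dim V\le7$, so $V=\mathbb R^7$ and $\det w=-1$. Thus $G=O(3)$, acting on harmonic cubics.
- Let $\mathfrak g=\mathfrak u(2)$. If $w$ were complex linear, $\dim V^-$ and $\dim\mathfrak g^-$ would both be even. So it is antilinear, $\operatorname{tr}w=0$ and $\dim V\le8$. Thus $V=\mathbb C^4$, the binary cubics, and $G$ is generated by $G^0$ and complex conjugation.

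In the last two cases, let $v$ be a zonal harmonic or a highest weight vector. Then $G_v\cong O(2)$, and its nonzero weights on $V$ are $1,2,3$. The tangent space to the orbit contains the weight $1$, and the slice representation is $(D,\mathbb C^2)$. ∎

**Lemma 10.** *If $H$ is connected, no space of directions of $S(W)/H$ is isometric to $S^3/D$.*

*Proof.* Suppose $S(N_p)/K=S^3/D$, where $K=H_p$. The two coordinate circles give points of $S^3/D$ as in Lemma 1(b). Their spaces of directions are intervals of lengths $\pi/2$ and $\pi/3$.

So $N_p=A\oplus B$, with $K$ transitive on $S(A)$ and on $S(B)$. For $a\in S(A)$ and $b\in S(B)$, the interval $S(B)/K_a$ has length $\pi/2$, and $S(A)/K_b$ has length $\pi/3$. Both are canonically homeomorphic to $(S(A)\times S(B))/K$. Let $O_\pm\subset S(A)\times S(B)$ be the orbits at the two ends.

By Lemma 1(b), $B=B_+(a)\oplus B_-(a)$, where
$$S(B_\pm(a))=\{b:(a,b)\in O_\pm\}.$$
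A horizontal half great circle in $S(A)$ starting over one end of $S(A)/K_b$ traverses this interval three times and finishes over the other end. Hence $B_\pm(-a)=B_\mp(a)$.

The spaces $B_\pm(a)$ therefore have a common dimension $m+1$, which is also the codimension of $O_\pm$. Thus $m$ is the multiplicity of the adjacent faces of $S(W)/H$, and $m\ge1$ by (F1). We have $\dim B=2m+2$, while Lemma 3 for $(K_b,A)$ gives $\dim A=3m+2$.

Let $Q(a)$ act as $\pm1$ on $B_\pm(a)$. It depends equivariantly, hence continuously, on $a$. For fixed $b$, the map $a\mapsto Q(a)b$ is an odd map $S^{3m+1}\to S^{2m+1}$. This contradicts the Borsuk–Ulam theorem. ∎

**Proof of Theorem A.** Let $(G,V)$ be pure, non-polar and quotient-equivalent to $(H,W)$, with $\dim G\le6$ and $\dim V<\dim W$. By (3), $X$ has a face. By Lemmas 9 and 10, $G^0$ is reducible. By Corollary 8, $(G,V)$ is standard toric.

For part 1, the case $k=0$ is trivial. If $k\ge1$, the minimal reduction is non-polar, since polar representations are quotient-equivalent to representations of finite groups. By (1), the preceding paragraph applies.

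For part 2, (1) and (3) show that $X$ has a face. Let $(G,V)$ come from a minimal generalized section, so that $\dim G=k$. If $V=W$, then $G=H$ is connected, contradicting Lemma 9. So the first paragraph applies again, and the cohomogeneity is $(2k+2)-k=k+2$. ∎

## 6. Proof of Theorem B

By (F3), a minimal generalized section $V$ of $(H',W')$ gives a representation $(G,V)$ of trivial copolarity.

If the class is polar, every member of trivial copolarity has a finite group. Its vector space is the universal orbifold covering of the quotient, and its group is the deck group. This gives uniqueness. Assume now that the class is non-polar.

Since $V$ contains a normal space to an orbit, the $1$-Lipschitz map $S(V)/G^0\to S(W')/(H')^0$ is onto. By Lemma 1, $G^0$ is reducible. By Corollary 8, $G^0=T$ is the maximal torus of $SU(k+1)$ and $V=\mathbb C^{k+1}$. It remains to prove uniqueness.

Let $Y\subset S(V)/T$ be the image of the vectors with at most one zero coordinate. The torus acts freely on these vectors, and their complement has codimension at least four. So $Y$ is a simply connected manifold. At a vector with $s\ge2$ zero coordinates, the nontrivial part of the slice is the non-polar action of the maximal torus of $SU(s)$ on $\mathbb C^s$. By (F2), $Y$ is therefore the universal covering of the orbifold part of $X$, with deck group $G/T$.

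**Every member of trivial copolarity is standard toric.** By Corollary 8, it suffices to exclude a member $(J,U)$ with trivial principal isotropy and $J^0$ irreducible.

Let $k\ge2$. The orbifold part of $S(U)/J^0$ covers that of $X$. Applying (F5) and taking completions gives $S(U)/J^0=S(V)/G_1$ for some $T\subset G_1\subset G$. By Lemmas 1 and 2, $G_1=G_1^+$ is irreducible. The proof of Proposition 5 provides reflections $w_{12},w_{23}\in G_1$. By (5), they fix the hypersurfaces $|v_1|=|v_2|$ and $|v_2|=|v_3|$ of $Y$ pointwise. They do not commute modulo $T$, so a generic point of the intersection has a dihedral stabilizer of order at least six. This contradicts Lemma 4 for $J^0$.

Let $k=1$. Then $Y=S^2(\frac12)$. By Section 4 and Lemma 4, $S(U)/J^0$ is an octant with multiplicities in $\{1,3\}$. Apply Lemma 6 to a face of maximal multiplicity, with $z$ the involution in its isotropy group. This gives $m_0\ge m_1+m_2$, so the multiplicities are $3,1,1$.

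A generic geodesic of length $\pi$ crosses each mirror twice and has one conjugate point in its interior. By Lemma 3, $\dim J=11$ and $\dim U=14$. So the Lie algebra is $\mathfrak{su}(2)\oplus\mathfrak{su}(3)$ or $\mathfrak u(1)\oplus\mathfrak{sp}(2)$. A faithful irreducible module of real dimension $14$ would require a complex irreducible module of dimension $7$ for $\mathfrak{su}(3)$ or $\mathfrak{sp}(2)$. There is none.

**Every isometry of $S(V)/T$ comes from the normalizer of $T$ in $O(V)$.** For $k=1$, the action is the Hopf action, and $U(2)$ together with complex conjugation induces all of $O(3)$.

For $k\ge2$, the coordinate lines are inequivalent real $T$-modules. Two points are therefore at distance $\pi/2$ exactly when their supports are disjoint. So an isometry permutes the images of the coordinate lines. After composing with a permutation, it fixes them, and hence preserves every $|v_i|$.

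Where all $v_i\ne0$, the common level sets of the $|v_i|$ are circles with coordinate $\theta=\arg(v_1\cdots v_{k+1})$. The isometry preserves each circle and the orthogonal foliation $\theta=\text{const}$. So it is given by $\theta\mapsto\pm\theta+\text{const}$, which is induced by a scalar and possibly complex conjugation.

Finally, let $G$ and $G'$ be two members of trivial copolarity. They have the same cohomogeneity, so both extend the same torus $T$ on $V$. The isometry between their quotients lifts to $Y$, and hence to some $g\in O(V)$ normalizing $T$. Then $gGg^{-1}$ and $G'$ have the same orbits. Both are pure, so they are equal. ∎
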